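\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\mo{\mathcal{O}}
\def\mS{\mathcal{S}}
\def\ch{\mathrm{ch}}
\def\df{\mathrm{def}}
\def\Sing{\mathrm{Sing}\,}
\def\pt{\mathrm{pt}}

\begin{document}

\title[Quantum Torelli for isotropic Grassmannians]{On the quantum Torelli problem for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the symplectic Grassmannians $IG(k,N)$ with $N\geq 3k$ and the orthogonal Grassmannians $OG(k,N)$ with $2k+4\leq N\leq 3k$ are determined by their cohomology rings, Chern classes and Gromov-Witten invariants of degree one. Hence a compact K\"ahler manifold symplectically deformation equivalent to one of them is biholomorphic to it. The proof combines the Seidel representation with the local theory of hypersurface singularities.
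\end{abstract}
\maketitle

\section{INTRODUCTION}

Conjecture $\mo$ and the Gamma conjectures of Galkin, Golyshev and Iritani \cite{GGI} predict that the geometry of a Fano manifold can be read off from its counts of rational curves. For $G/P$, Cheong and Li \cite{CL} deduced Conjecture $\mo$ from the quantum Chevalley formula, and Chow \cite{Ch} proved Gamma conjecture I. Here we ask whether such counts determine the variety itself.

Let $X_0$ be a Fano manifold of Picard number one. We call a projective manifold $X$ a \emph{quantum twin} of $X_0$ if there is a graded ring isomorphism $H^*(X_0,\Z)\cong H^*(X,\Z)$ which
\begin{enumerate}
\item takes the ample generator to an ample class $L$;
\item takes $c(T_{X_0})$ to $c(T_X)$;
\item preserves the genus zero invariants $\langle \pt,a_1,\dots,a_l\rangle_1$ of degree one.
\end{enumerate}
For instance, let $X$ be a compact K\"ahler manifold which is \emph{symplectically deformation equivalent} to $X_0$, meaning that under some diffeomorphism the two K\"ahler forms are joined by a path of symplectic forms. Then $X$ is projective, since $b_2=1$, and it is a quantum twin of $X_0$. The quantum Torelli problem asks whether every twin of $X_0$ is isomorphic to $X_0$.

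\smallskip

For projective spaces and quadrics the answer is yes by Kobayashi and Ochiai \cite{KO}. The closest published results for other $G/P$ concern twins which are smooth limits of copies of $X_0$. Hwang and Mok \cite{HM1,HM2,HM3} proved that such a limit is again $X_0$. There is one exception, $OG(2,7)$, found by Pasquier and Perrin \cite{PP}. Hwang and Li \cite{HL} treated odd symplectic Grassmannians. These proofs begin by specializing the lines through a general point of the nearby fibres. An arbitrary twin comes with no such family.

\smallskip

We prove (Theorem \ref{main}) that every quantum twin of $X_0$ is isomorphic to $X_0$ in the two cases
\begin{itemize}
\item[(Sp)] $X_0=IG(k,N)$ with $k\geq2$ and $N\geq 3k$, where $N$ may be even or odd;
\item[(O)] $X_0=OG(k,N)$ with $2k+4\leq N\leq 3k$.
\end{itemize}
This falls short of a solution for all $G/P$. In these ranges the variety of lines through a general point of $X_0$ is a scroll whose dual variety is not a hypersurface, and our method needs that property. We make no claim outside them.

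\smallskip

The proof runs as follows. The lines through a general point of $X$ form a projective manifold $Z$ with an ample and spanned line bundle $\psi$. The Gromov-Witten invariants compute certain Chern numbers of $Z$. But $Z$ may be disconnected, $\psi$ need not be very ample, and only sums over the components are known. We therefore use numbers which have a fixed sign on every component and whose sum is zero.

The first such numbers show that each component has positive dual defect. For very ample $\psi$ the consequences are due to Ein \cite{Ein} and to Beltrametti, Fania and Sommese \cite{BFS}; for the spanned case see \cite{LM} and the references there. In \S3 we prove the versions that we need for spanned $\psi$. The idea of using the Seidel element of a pencil without singular members is due to Biran and Jerby \cite{BJ}; we add a curvature estimate which controls its inverse. In \S4 a second family of signed numbers, together with a congruence for $\ch_2(T_Z)$, identifies $Z$. The recognition theorems of \cite{HH,HL} then identify $X$.

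\section{Lines through a general point}

The theory of minimal rational curves used here can be found in \cite{Hw,Ko}.

\subsection{Notations}
A \emph{line} on a polarized manifold is a rational curve of degree one. Lines cannot break, so they form proper families. Line bundles and their first Chern classes are denoted by the same letter, and $\P(E)$ is the bundle of one-dimensional quotients of $E$.

From now on $X_0$ is as in (Sp) or (O), and $X$ is a quantum twin of $X_0$. Then $X$ is a Fano manifold of Picard number one, with the same dimension $n$ and index $r$ as $X_0$. Let $\mS$ be the tautological bundle on $X_0$. We regard $c_i=c_i(\mS^\vee)$ also as classes on $X$, so that $c_1=L$. Since $X_0$ is the zero locus in $Gr(k,N)$ of a section of $\Lambda^2\mS^\vee$ or $S^2\mS^\vee$, the class $\ch(T_X)$ is a polynomial in the $c_i$, the same one as for $X_0$.

\subsection{Tautological classes}
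Fix a general point $o\in X$, and let $Z$ be the fibre over $o$ of the evaluation map $\overline{M}_{0,1}(X,1)\to X$. All lines through $o$ are free. Hence $Z$ is smooth and projective of pure dimension $m=r-2$. Let $\pi:U\to Z$ be the universal $\P^1$-bundle, $\sigma$ the marked section, $g:U\to X$ the universal map, and $\psi$ the cotangent line along $\sigma$. By Kebekus \cite{Ke}, taking tangent directions defines a finite morphism $\tau:Z\to\P^{n-1}$ with $\tau^*\mo(1)=\psi$. So $\psi$ is ample and spanned.

For $a\in H^*(X)$ put $\mu(a)=\pi_*g^*a$. The class $\lambda=g^*L$ equals $\sigma+\psi$, and $\lambda^2=\lambda\psi$. For $a,a'$ of positive degree it follows that
$$g^*a=\lambda\,\mu(a),\qquad \mu(aa')=\psi\,\mu(a)\mu(a'),\qquad \psi=\mu(L^2).$$
The following computation is standard; compare \cite{AC}.

\begin{lemma}\label{transfer}
We have
\begin{equation}\label{grr}
\ch(T_Z)=\frac{\psi}{1-e^{-\psi}}\,\mu(\ch\,T_X)-e^\psi-1.
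\end{equation}
Any polynomial in the classes $\mu(a)$ and the Chern classes of $Z$ has the same integral over $Z$ as over the corresponding manifold $Z_0$ of lines in $X_0$.
\end{lemma}
\begin{proof}
In $K$-theory, $T_Z=\pi_!(g^*T_X(-\sigma))-\pi_!(T_\pi(-\sigma))$. Write $g^*\ch\,T_X=n+(e^\lambda-1)\beta$, where $\beta=\mu(\ch\,T_X)\,\psi/(e^\psi-1)$. Since $\pi_!\mo(-\sigma)=0$ and $\lambda-\sigma=\psi$, the first term has Chern character $e^\psi\beta$. Since $T_\pi(-\sigma)=\lambda$, the second has Chern character $1+e^\psi$. This proves (\ref{grr}). Thus the Chern classes of $Z$ are universal polynomials in the $\mu(a)$.

The fibre of $\overline{M}_{0,l+1}(X,1)\to X$ over $o$ is smooth of the expected dimension, and it maps birationally onto the $l$-th fibre power of $U$ over $Z$. Therefore $\int_Z\mu(a_1)\cdots\mu(a_l)=\langle\pt,a_1,\dots,a_l\rangle_1$, and condition (3) applies.
\end{proof}

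\subsection{The two models}
In both cases $(Z_0,\psi)$ is a scroll $(\P(E_0),\mo(1))$ with fibre $\P^f$ over a base $B_0$ of dimension $s$:
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $f$ & $s$ & $B_0$ & $E_0$\\ \hline
(Sp) & $N-2k$ & $k-1$ & $\P^s$ & $\mo(2)\oplus\mo(1)^{f}$\\
(O) & $k-1$ & $N-2k-2$ & $Q^s$ & $\mo(1)^{f+1}$
\end{tabular}
\end{center}
So $m=f+s$. Our assumptions say that $\delta:=f-s\geq1$, and that $s\geq 2$ in case (O). In case (Sp), $Z_0$ is also the blowup of $\P^m$ along $\P^{f-1}$.

A line through $[V]\in X_0$ determines a hyperplane in $V$, and hence a point of $\P^{k-1}$. If $x$ is the hyperplane class of this $\P^{k-1}$, then $g^*c(\mS^\vee)=(1+\lambda-x)/(1-x)$. Thus $\mu(c_i)=x^{i-1}$ on $Z_0$. On $Z$ we define integral classes
$$\eta=\begin{cases}\mu(c_2)&\text{in case (Sp),}\\ \psi-\mu(c_2)&\text{in case (O),}\end{cases}\qquad \zeta=\psi-\eta,\qquad u=\mu(c_3).$$
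On $Z_0$, the class $\eta$ is the hyperplane class of $B_0$.

\begin{lemma}\label{classes}
In $H^*(Z,\Q)$ we have
\begin{equation}\label{K}
K_Z+(f+1)\psi=(\delta+1)\eta,\qquad -K_Z=s\psi+(\delta+1)\zeta .
\end{equation}
In case (O) we also have
\begin{equation}\label{ch2}
2\,\ch_2(T_Z)=(f+1)\zeta^2+(s-2)\eta^2+(m-1)(u-\zeta^2).
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{grr}), $c_1(T_Z)$ is a linear combination of $\psi$ and $\mu(c_2)$, and $\ch_2(T_Z)$ is a linear combination of $\psi^2$, $\psi\mu(c_2)$ and $u$. The coefficients depend only on $X_0$. On $Z_0$ the first two classes are independent, and in case (O) so are the last three. Hence the coefficients can be read off on $Z_0$. In case (O) we have there $u=\zeta^2$ and $2\,\ch_2=(f+1)\zeta^2+(s-2)\eta^2$.
\end{proof}

\subsection{Recognition}
Suppose that $Z$ is connected. Let $\mathcal{C}_o=\tau(Z)$, and let $\mathcal{D}_o\subset T_oX$ be the span of the affine cone over $\mathcal{C}_o$. As $o$ varies, these spaces form a distribution $\mathcal{D}$ on an open subset of $X$.

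\begin{fact}[\cite{HM1}; see \S2 of \cite{Hw}]\label{bracket}
The bracket $\Lambda^2\mathcal{D}_o\to T_oX/\mathcal{D}_o$ vanishes on $\alpha\wedge\beta$ whenever $\alpha$ is a general point of the cone and $\beta$ is tangent to the cone at $\alpha$. No proper integrable distribution contains $\mathcal{D}$.
\end{fact}

\begin{fact}[\cite{HH} for (O), \cite{HL} for (Sp)]\label{recog}
If $\mathcal{C}_o\subset\P^{n-1}$ is projectively equivalent to the corresponding subvariety for $X_0$, then $X\cong X_0$.
\end{fact}

\section{Polarized manifolds with positive defect}

In this section $Z$ is any connected projective manifold of dimension $m$, and $\psi$ is an ample and spanned line bundle on it.

\subsection{Polar classes}
Let $J$ be the bundle of $1$-jets of $\psi$, of rank $m+1$, and put $p_j=c_{m-j}(J)$. The restriction of $J$ to a smooth member $Z'\in|\psi|$ is an extension of the jet bundle of $Z'$ by a trivial line bundle. So $\int_Zp_j\psi^j$ is the number $p_0$ of a smooth intersection of $j$ members of $|\psi|$.

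\begin{definition}
The \emph{defect} $\df(Z)$ is the least $j$ with $\int_Zp_j\psi^j\neq0$.
\end{definition}

The pair $(\P^m,\mo(1))$ has $p_j=0$ for $j<m$, and so has defect $m$. We exclude it in the rest of this subsection; then $\dim|\psi|\geq m+1$. For $0\leq j\leq m$ and a general linear system $\Pi\subset|\psi|$ of dimension $j+1$, put
$$I_\Pi=\{(z,H)\in Z\times\Pi\mid z\in\Sing H\}.$$
This is the zero scheme of a section of $J\boxtimes\mo(1)$. Let $h$ be the hyperplane class of $\Pi$.

\begin{lemma}\label{polar}
$I_\Pi$ is empty or of pure dimension $j$, and $\int_{I_\Pi}h^i\alpha=\int_Zp_{j-i}\,\alpha$ for $\alpha\in H^*(Z)$. In particular $p_j$ is represented by an effective cycle, and it vanishes for $j<\df(Z)$.
\end{lemma}
\begin{proof}
Let $I\subset Z\times|\psi|$ be defined in the same way. Each component of $I$ has dimension at least $\dim|\psi|-1$. Suppose that the image of a component has codimension $c$, and let $H$ be a point where a general system of dimension $c$ meets this image. By Bertini's theorem, all members of the system are smooth along its base locus. So $\Sing H$ misses an intersection of $c$ ample divisors, and $\dim\Sing H\leq c-1$. Hence $I$ has pure dimension $\dim|\psi|-1$. Cutting with $\Pi$ gives the first assertion, and $[I_\Pi]=c_{m+1}(J\boxtimes\mo(1))$ gives the rest.
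\end{proof}

Call a component of $I_\Pi$ \emph{vertical} if it maps to a point of $\Pi$, and \emph{horizontal} otherwise. We need two results on isolated hypersurface singularities.

\begin{fact}[\cite{Le}, \cite{ACa}]\label{sing}
\begin{enumerate}
\item If all the critical points of a small deformation of an isolated singularity lie on one fibre, then there is exactly one critical point.
\item The monodromy of a singular point acts on the cohomology of its Milnor fibre with Lefschetz number zero.
\end{enumerate}
\end{fact}

\begin{proposition}\label{contact}
Let $j\geq1$, and let $F\times\{H\}$ be a vertical component of $I_\Pi$. Let $F^\circ\subset F$ be the complement of the horizontal components. If $F^\circ$ contains a complete curve, then $(F,\psi)\cong(\P^j,\mo(1))$, and every line $\ell\subset F^\circ$ satisfies $-K_Z\cdot\ell=(m+j+2)/2$.
\end{proposition}
\begin{proof}
Choose a basis $w,t_0,\dots,t_j$ of $\Pi$ with $H=\{w=0\}$. As $F$ misses the base locus, $t=(t_0:\dots:t_j)$ is a morphism near $F$, and it is finite on $F$.

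Let $z\in F^\circ$, say with $t_0(z)\neq0$. The members of $\Pi$ singular at $z$ form a linear system. It consists of $H$ alone, since no horizontal component passes through $(z,H)$. Therefore the differentials of the $t_i/t_0$ are independent at $z$, and $t$ is a submersion there.

Let $z'$ be a point near $z$ which is critical for $w/t_0$ on a fibre of $t$. Then some member $H'$ near $H$ is singular at $z'$. This forces $H'=H$, and so $w(z')=0$. Thus the fibres of $t$ carry a deformation of an isolated singularity all of whose critical values are zero. By Fact \ref{sing}(1), each nearby fibre has exactly one critical point. Hence $t:F\to\P^j$ is \'etale along $F^\circ$, and the Milnor number $\mu_0$ is constant there.

Let $C\subset F^\circ$ be an irreducible complete curve. The preimage of the diagonal under the finite map $F\times C\to\P^j\times\P^j$ is connected, by the theorem of Fulton and Hansen \cite{FH}. The graph of the inclusion $C\subset F$ is open and closed in this preimage. So $t|_F$ has degree one, and it is an isomorphism.

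Now let $\ell\subset F^\circ$ be a line. On the fibres of $t$ over $\ell$, the section $w$ takes values in $\mo_\ell(1)$. Since $\mu_0$ is constant, the cohomology groups of the Milnor fibres form local systems on the circle bundle of $\mo_\ell(1)$. This circle bundle is $S^3$, so the monodromy is trivial. By Fact \ref{sing}(2) the Milnor fibre has Euler characteristic $1\pm\mu_0=0$, whence $\mu_0=1$. The Hessian of $w$ is therefore an isomorphism $\mathcal{N}\to\mathcal{N}^\vee(1)$ along $\ell$, where $\mathcal{N}$ is the normal bundle of $F$. Thus $\deg\mathcal{N}|_\ell=(m-j)/2$, and $-K_Z\cdot\ell=j+1+(m-j)/2$.
\end{proof}

\subsection{Pencils without singular members}
Let $p:P\to S^2$ be a Hamiltonian fibration with closed fibre $Y$. Let $\Omega$ be an integral closed form on $P$ extending the symplectic form of $Y$. Counting sections of $\Omega$-area $i$ gives classes $S_i(P)\in H^*(Y,\Q)$, and the Seidel element is $S(P)=\sum_i S_i(P)q^i$. Let $\overline P$ be the same fibration with the orientation of $S^2$ reversed, and with the same $\Omega$.

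\begin{fact}[\cite{Se,LMP,Mc}]\label{seidel}
$S(P)\star S(\overline P)=1$ in the quantum cohomology ring $H^*(Y,\Q)((q))$, where $q$ records the symplectic area.
\end{fact}

\begin{proposition}\label{pencil}
If $\df(Z)\geq\delta$ for some $1\leq\delta<m$, then $Z$ is covered by lines $\ell$ with $-K_Z\cdot\ell\geq(m+\delta+2)/2$.
\end{proposition}
\begin{proof}
Let $V$ be a general intersection of $\delta-1$ members of $|\psi|$. Then $p_0(V)=0$, so all members of a general pencil $\langle w_0,w_1\rangle$ on $V$ are smooth. Let $Y$ be a member, of dimension $d=m-\delta$. By adjunction it suffices to find, through every point of $Y$, a line in $Y$ with $-K_Y\cdot\ell\geq d/2+1$.

Let $b:P\to V$ be the blowup of the base locus, and $p:P\to\P^1$ the resulting smooth fibration. Fix a metric on $\psi$ with K\"ahler curvature form $\omega_0$. Put $R=|w_0|^2+|w_1|^2$ and $\rho=R/(R+\epsilon^2)$. The form $\omega_0+dd^c\log(R+\epsilon^2)$ is K\"ahler on $V$. Away from the exceptional divisor its pullback to $P$ is
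$$\Omega=\rho\,p^*\omega_{FS}+(1-\rho)\,b^*\omega_0+\rho(1-\rho)\,d\log R\wedge d^c\log R,$$
where $\omega_{FS}$ has area one.

We claim that $\Omega<\frac32p^*\omega_{FS}$ on the $\Omega$-horizontal planes when $\epsilon$ is small. The horizontal lift of a tangent vector of $\P^1$ minimizes the Hermitian form $\Omega$ among all lifts, so it is enough to exhibit good lifts. Near the exceptional divisor, use local coordinates on $P$ in which $(w_0,w_1)=(w,vw)$, with $|v|\leq1$. The lift
$$\xi=\partial_v-\frac{\bar vw}{1+|v|^2}\,\partial_w$$
annihilates $|w|^2(1+|v|^2)$. Hence both $b_*\xi$ and $\xi(\log R)$ are $O(R^{1/2})$. Away from the exceptional divisor any bounded lift satisfies these two estimates. The last two terms of $\Omega$ are then $O((1-\rho)R)=O(\epsilon^2)$ on $\xi$, uniformly. This proves the claim.

Consequently $\Omega-\frac32p^*\omega_{FS}$ is a symplectic form compatible with the fibration $\overline P$. Sections which are counted have positive area for this form. So $S_i(\overline P)=0$ for $i<-1$. Put $T=S_{-1}(\overline P)$.

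We compute $S(P)$ with the given complex structure. Holomorphic curves have nonnegative $\Omega$-area. The sections of area zero are the fibres of $b$ over the base locus, and they are unobstructed. So $S(P)=\psi+S_1(P)q+\cdots$. The coefficients of $q^{-1}$ and $q^0$ in Fact \ref{seidel} give
$$\psi\cup T=0,\qquad (\psi\star T)_1+\psi\cup S_0(\overline P)+S_1(P)\cup T=1,$$
where $(\ )_1$ is the contribution of lines. By hard Lefschetz, the first equation implies $T\in H^{\geq d}(Y)$. Pairing the second with a point then gives $\langle\psi,T,\pt\rangle_1=1$. Hence some class $\ell$ of degree one has a nonzero invariant with a point and a class in $H^i(Y)$, where $i\geq d$. The dimension formula gives $-K_Y\cdot\ell=i/2+1$, and a line of class $\ell$ passes through every point of $Y$.
\end{proof}

\subsection{Long lines}
Call a line $\ell$ \emph{long} if $-K_Z\cdot\ell\geq(m+3)/2$. Recall from \cite[II.4 and IV.2]{Ko} that the deformations of a line $\ell$ through a fixed point sweep out a variety of dimension at least $-K_Z\cdot\ell-1$, in which every curve is numerically proportional to $\ell$. Part (1) of the next proposition is essentially in \cite{BSW}.

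\begin{proposition}\label{long}
Suppose that $\df(Z)\geq1$ and that $Z$ is covered by a family of long lines $\ell$. Put $\nu=-K_Z\cdot\ell$ and $\xi=K_Z+\nu\psi$.
\begin{enumerate}
\item All long lines are numerically equivalent. The class $\xi$ is nef, and it defines the contraction $\phi:Z\to B$ of the extremal ray of $\ell$. The fibres of $\phi$ have dimension at least $\nu-1$.
\item For $j=\df(Z)$, the class $p_j$ is a positive combination of subvarieties $\P^j\subset Z$ whose lines are numerically equivalent to $\ell$.
\item $\int_Zp_j\,\xi^j=0$ for all $j$.
\item The general fibre of $\phi$ is not a quadric polarized by $\mo(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
All of this is clear for $(\P^m,\mo(1))$, so we exclude that pair.

(1) Let $\ell'$ be long, and take $z\in\ell'$. A member of the covering family passes through $z$. The two lines sweep out varieties through $z$ of dimension at least $(m+1)/2$. These meet in a curve, so $\ell'\equiv\ell$. An extremal ray on which $\xi\leq0$ is generated by a rational curve $C$ with $\nu\,\psi\cdot C\leq-K_Z\cdot C\leq m+1$. Such a $C$ is a long line. Now apply the cone and contraction theorems.

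(2) Since $p_{j-1}=0$, all components of $I_\Pi$ are vertical. By Proposition \ref{contact} they are projective spaces whose lines are long.

(3) These numbers are nonnegative by Lemma \ref{polar}. Suppose that $j$ is the least index for which the number is positive; then $j\geq1$. We have $\int_{I_\Pi}\xi^{j-1}h=0$, so $\xi^{j-1}h$ vanishes on every component of $I_\Pi$.

Let $G$ be a horizontal component. Then $\xi$ is not big on $G$, for otherwise $\xi^{j-1}$ would be positive on a general member of $|h|$. Moreover $\xi^{j-1}$ vanishes on every component of every hyperplane section of $G$. So each fibre of $G\to\Pi$ has image in $B$ of dimension at most $j-2$.

It follows that $\xi^j>0$ on some vertical component $F$, and that $\dim\phi(F\setminus F^\circ)\leq j-2$. The intersection of $F$ with $j-1$ general members of a large multiple of $\xi$ is then a complete curve in $F^\circ$. By Proposition \ref{contact}, $F\cong\P^j$. Now $\xi$ is ample on $F$, so $F\setminus F^\circ$ has codimension at least two, and $F^\circ$ contains a line. This line is long by Proposition \ref{contact}. Hence $\xi$ vanishes on it, a contradiction.

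(4) Let $F$ be a general fibre and $i=\dim B$. Then $J|_F$ is an extension of the jet bundle of $F$ by $\psi^{\oplus i}$. So (3) with $j=i$ gives $\sum_l\binom il\int_Fp_l(F)\psi^l=0$. All the terms are nonnegative, whence $p_0(F)=0$. A quadric has $p_0=2$.
\end{proof}

\section{Main result}

We return to the manifold $Z$ of lines through $o\in X$, and denote its components by $Z_i$.

\begin{proposition}\label{nef}
Each $Z_i$ has positive defect and is covered by lines $\ell$ with $-K\cdot\ell=f+1$. It has an extremal contraction $\phi_i:Z_i\to B_i$ with $\eta=\phi_i^*A_i$ for an ample line bundle $A_i$. Either $\dim B_i=s$ or $\dim B_i\leq s-2$.
\end{proposition}
\begin{proof}
On the scroll $Z_0$ we have $c(J)=c(E_0)\,c(\Omega_{B_0}\otimes\psi)$, and the second factor comes from a bundle of rank $s$. So every term of $p_j$ is divisible by a class of degree at least $m-j-s=f-j$ on $B_0$. Hence $p_j=0$ for $j<\delta$, and $p_j\eta^j=0$ for all $j$. By Lemma \ref{transfer},
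\begin{equation}\label{zero}
\int_Zp_j\psi^j=0\quad(j<\delta),\qquad\qquad\int_Zp_j\eta^j=0\quad(\text{all }j).
\end{equation}
The first integral is nonnegative on each component. So $\df(Z_i)\geq\delta$ for all $i$. By Proposition \ref{pencil}, $Z_i$ is covered by a family of lines $\ell_i$ with
$$\nu_i:=-K\cdot\ell_i\geq(m+\delta+2)/2=f+1.$$
These lines are long.

Suppose that $\nu_i>f+1$ for some $i$. By (\ref{K}) this means that $\eta\cdot\ell_i<0$. Let $j$ be the least defect of such a component, and consider $\int p_j\eta^j$ on each component of $Z$.
\begin{itemize}
\item If $\nu_i=f+1$, it is zero by (\ref{K}) and Proposition \ref{long}(3).
\item If $\df(Z_i)>j$, it is zero because $p_j=0$.
\item On the remaining components it is nonzero of sign $(-1)^j$, by Proposition \ref{long}(2).
\end{itemize}
This contradicts (\ref{zero}). So $\nu_i=f+1$ for all $i$.

The class $\eta$ is integral, and it is of type $(1,1)$ by (\ref{K}). Proposition \ref{long}(1) and the contraction theorem give $\phi_i$ and $A_i$, with $\dim B_i\leq s$. A general fibre has anticanonical class $(f+1)\psi$. If $\dim B_i=s-1$, this fibre is a quadric by \cite{KO}, which Proposition \ref{long}(4) forbids.
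\end{proof}

The bases $B_i$ are normal with rational singularities \cite{Ko2}. The following variant of the Kobayashi-Ochiai theorem is well known.

\begin{lemma}\label{hilbert}
Let $B$ be a normal projective variety of dimension $s$ with rational singularities. Let $A$ be an ample line bundle, $d=A^s$, and write $K_B\cdot A^{s-1}=-sd-e$. Then $e\leq d$. If $e=d$, then $(B,A)=(\P^s,\mo(1))$. If $e=0$, then $d=2$ and $B$ is a quadric hypersurface.
\end{lemma}
\begin{proof}
The polynomial $\chi(t)=\chi(\omega_B\otimes A^t)$ has degree $s$, and it equals $h^0(\omega_B\otimes A^t)$ for $t\geq1$. This number is zero when the sheaf has negative degree. When the sheaf has degree zero it is at most one, with equality only if the sheaf is trivial. Counting roots gives $e\leq d$.

If $e=d$, then $\chi(t)=d\binom{t-1}{s}$. So $d=1$, $\omega_B=A^{-s-1}$ and $h^0(A)=s+1$. If $e=0$, then $\chi$ vanishes at $1,\dots,s-1$, and its second coefficient shows that the remaining root is $s/2$. Thus $\chi(s)=d/2$. So $d=2$, $\omega_B=A^{-s}$ and $h^0(A)=s+2$. In both cases the $\Delta$-genus is zero, and the claim follows from \cite[Chapter I]{Fu2}.
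\end{proof}

\begin{proposition}\label{base}
Exactly one component $Z_1$ has $\dim B_1=s$. Its base $B=B_1$ is locally factorial. In case (Sp) it is $\P^s$, and in case (O) it is a quadric. Over an open set $B^\circ$ whose complement has codimension at least two, $(Z_1,\psi)$ is a scroll $\P(E)$ with fibre $\P^f$. On every line $\Gamma\subset B^\circ$,
$$E|_\Gamma\cong\mo(2)\oplus\mo(1)^f\ \text{ in case (Sp)},\qquad E|_\Gamma\cong\mo(1)^{f+1}\ \text{ in case (O)}.$$
\end{proposition}
\begin{proof}
Consider any component with $\dim B_i=s$, and drop the index. A general fibre of $\phi$ is $(\P^f,\mo(1))$ by \cite{KO}. A divisor not dominating $B$ has degree zero on the contracted ray, so it is the pullback of a Cartier divisor. Hence $\phi$ is equidimensional over an open set $B^\circ$ as stated, and $B$ is locally factorial. By Fujita's lemma \cite[Lemma 2.12]{Fu1}, whose proof is local on the base, $\phi$ is a scroll $\P(E)$ over $B^\circ$. By (\ref{K}), on complete curves in $B^\circ$ we have
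\begin{equation}\label{adj}
K_B+\det E\equiv(\delta+1)A.
\end{equation}

Define integers $d$ and $e$ by
$$d=\int\eta^s\psi^f=A^s,\qquad (f+1)d+e=\int\eta^{s-1}\psi^{f+1}=\det E\cdot A^{s-1},$$
where the integrals are over the given component. By (\ref{adj}), $K_B\cdot A^{s-1}=-sd-e$. The components with $\dim B_i\leq s-2$ contribute to neither integral. So Lemma \ref{transfer} gives
$$\Big(\sum d_i,\sum e_i\Big)=(1,1)\ \text{ in case (Sp)},\qquad\Big(\sum d_i,\sum e_i\Big)=(2,0)\ \text{ in case (O)}.$$
In case (Sp) there is thus a single such component, and $B=\P^s$ by Lemma \ref{hilbert}.

In case (O), restrict (\ref{ch2}) to the preimage of a general complete intersection curve in $B$. There $\eta^2=0$ and $2\,\ch_2(T_Z)=(f+1)\psi^2-2\psi\,c_1(E)$. Therefore
$$-2e=(m-1)\int(u-\zeta^2)\,\eta^{s-1}\psi^{f-1},$$
and $m-1$ divides $2e$. Suppose that there are two components. Then $d_1=d_2=1$, and $|e_i|\leq1$ because $e_i\leq d_i$ and $e_1+e_2=0$. Since $m\geq5$, we get $e_i=0$. But then $d_i=2$ by Lemma \ref{hilbert}, a contradiction. So there is one component, it has $e=0$, and $B$ is a quadric.

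Finally, by (\ref{adj}) the ample bundle $E|_\Gamma$, of rank $f+1$, has degree $f+2$ in case (Sp) and $f+1$ in case (O). This determines its splitting.
\end{proof}

Call a line in $Z_1$ \emph{flat} if $\zeta$ has degree zero on it. By (\ref{K}), flat lines have anticanonical degree $s$. Fix a general fibre $F=\phi^{-1}(y)\cong\P^f$. Note that $\zeta|_F=\mo(1)$.

\begin{lemma}\label{chain}
Let $C\subset Z_1$ be a curve, each point of which is joined to $F$ by a chain of at most two flat lines. Then $\zeta\cdot C\geq0$.
\end{lemma}
\begin{proof}
Over a finite cover of $C$, the chains form at most two $\P^1$-bundles with marked sections. The first section covers $C$, and the last maps to $F$. A line bundle of degree zero on the fibres of a $\P^1$-bundle has the same degree on all sections.
\end{proof}

Whenever $\zeta$ is nef on $Z_1$, the second formula in (\ref{K}) shows that $Z_1$ is Fano. Then there is a contraction $\kappa:Z_1\to W$ with $\zeta=\kappa^*A'$ for an ample line bundle $A'$. The map $(\kappa,\phi)$ is finite, because $\zeta+\eta=\psi$.

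\begin{proposition}\label{caseO}
In case (O), $(Z_1,\psi)\cong(Z_0,\psi)$.
\end{proposition}
\begin{proof}
The quadric $B$ is locally factorial, so it is smooth or has rank at least five. Its automorphism group is transitive on the smooth locus, and it has a dense orbit on pairs of points. Hence two general points of $B$ are joined by a chain of two lines contained in $B^\circ$.

Over a line $\Gamma\subset B^\circ$ we have $\phi^{-1}(\Gamma)=\Gamma\times\P^f$, and the curves $\Gamma\times\{\pt\}$ are flat lines. So a general point of $Z_1$ is joined to $F$ by two flat lines. By properness, every point is. Thus $\zeta$ is nef by Lemma \ref{chain}, and $W=\kappa(F)$.

Since $\zeta|_F=\mo(1)$, the finite map $F\to W$ has degree one, and $W\cong\P^f$. Then $(\kappa,\phi):Z_1\to\P^f\times B$ is finite and birational, and hence an isomorphism. In particular $B$ is smooth, and $\psi=\mo(1,1)$.
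\end{proof}

\begin{proposition}\label{caseSp}
In case (Sp), $(Z_1,\psi)\cong(Z_0,\psi)$.
\end{proposition}
\begin{proof}
For $s=1$ this is Proposition \ref{base}, so let $s\geq2$. For a line $\Gamma\subset B^\circ$, the scroll $\phi^{-1}(\Gamma)$ contains the divisor $D_\Gamma=\P(\mo(1)^f)$. It has class $\zeta-\eta$ and is swept out by flat lines.

Let $D$ be the closure of the union of the $D_\Gamma$ with $\Gamma\ni y$. This is a prime divisor, and each of its points lies on a flat line meeting $F$. So $\zeta$ is nef on $D$ by Lemma \ref{chain}. For general $\Gamma\ni y$, the restriction of $D$ to $\phi^{-1}(\Gamma)$ is $D_\Gamma+cF$ for some $c\geq0$. As $Z_1$ has Picard number two,
$$D\equiv\zeta+(c-1)\eta.$$
If $c\geq1$, then $F\subset D$. In that case flat lines cover the general fibre $F$, and so they cover $Z_1$.

We claim that $\zeta$ is nef. If $c\leq1$, this follows from $\zeta\equiv D+(1-c)\eta$. If $c\geq2$, every flat line meets $D$, and Lemma \ref{chain} applies to all curves.

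Next we show that $c=0$. By Lemma \ref{transfer}, $\int_Z\eta^{s-2}\zeta^{f+2}=1$. The contribution of $Z_1$ is nonnegative, and a component with $\dim B_i<s-2$ contributes nothing. A component with $\dim B_i=s-2$ contributes a positive multiple of the degree of its general fibre. That fibre has dimension $f+2$ and anticanonical class $(f+1)\psi$, so it is not a linear space. As $\psi$ is spanned, its degree is at least two. Therefore $Z_1$ contributes $1$, and $\dim W\geq f+2$. If flat lines covered $Z_1$, the fibres of $\kappa$ would have dimension at least $s-1$, and then $\dim W\leq f+1$. So $c=0$.

Now $D\equiv\zeta-\eta$, and $\kappa(D)=\kappa(D\cap F)$ has dimension $f-1$. Hence $\zeta^f(\zeta-\eta)\equiv0$, and $\zeta^m=\zeta^f\eta^s=1$ on $Z_1$. So $\kappa$ is birational and contracts $D$. By (\ref{K}), $-K_{Z_1}\equiv(m+1)\zeta-sD$. Lemma \ref{hilbert} now gives $(W,A')=(\P^m,\mo(1))$.

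Since $\eta=\zeta-D$, the sections of $\eta$ are linear forms on $W$. Thus $\phi\circ\kappa^{-1}$ is a linear projection $\P^m\dashrightarrow\P^s$. The map $(\kappa,\phi)$ is finite and birational onto its graph, which is $Z_0$. So it is an isomorphism, and it respects $\psi=\zeta+\eta$.
\end{proof}

By Lemma \ref{transfer}, $Z$ and $Z_0$ have the same degree $\int\psi^m$. In either case $Z_1$ accounts for all of it. This gives

\begin{corollary}\label{Z}
$Z$ is connected, and $(Z,\psi)\cong(Z_0,\psi)$.
\end{corollary}

Put $V_0=H^0(Z_0,\psi)^\vee$, and let $\widehat Z_0\subset V_0$ be the affine cone. By Corollary \ref{Z}, the tangent map $\tau$ is induced by a linear surjection $V_0\to\mathcal{D}_o$. The next argument follows \cite{HM1,HM2}.

\begin{lemma}\label{complete}
The map $V_0\to\mathcal{D}_o$ is injective.
\end{lemma}
\begin{proof}
Let $\Theta\subset\Lambda^2V_0$ be spanned by the $\alpha\wedge\beta$ with $\beta$ tangent to $\widehat Z_0$ at $\alpha$. Let $\mathfrak{n}$ be the quotient of the free Lie algebra on $V_0$ by the ideal generated by $\Theta$. Consider the graded Lie algebra at $o$ of the filtration of $T_X$ by iterated brackets of $\mathcal{D}$. By Fact \ref{bracket}, it has dimension $n$ and is a quotient of $\mathfrak{n}$. So it suffices to show that $\dim\mathfrak{n}\leq n$.

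In case (Sp), $Z_0$ is a linear projection of the Veronese variety of $\P^m$. The representation $\Lambda^2S^2\C^{m+1}$ is irreducible, so $\Theta=\Lambda^2V_0$. Thus $\mathfrak{n}=V_0$, which has dimension $\binom{k+1}2+k(N-2k)=n$.

In case (O), write $X_0=G/P$, where $P$ corresponds to a long simple root $\alpha$. The nilradical of the Lie algebra of $P$ has dimension $n$. It is generated by its degree one part, which we identify with $V_0$ so that $\widehat Z_0$ is the closure of the Levi orbit of $e_\alpha$. By Kostant's theorem \cite{Kos}, its relations are generated under the Levi subgroup by the elements $e_\alpha\wedge e_{\alpha+\beta}$, where $\beta$ is a simple root adjacent to $\alpha$. These lie in $\Theta$. So $\mathfrak{n}$ is a quotient of the nilradical.
\end{proof}

\begin{theorem}\label{main}
Let $X_0$ be $IG(k,N)$ with $k\geq2$ and $N\geq3k$, or $OG(k,N)$ with $2k+4\leq N\leq3k$. Then every quantum twin of $X_0$ is isomorphic to $X_0$. In particular, every compact K\"ahler manifold symplectically deformation equivalent to $X_0$ is biholomorphic to $X_0$.
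\end{theorem}
\begin{proof}
By Corollary \ref{Z} and Lemma \ref{complete}, $\mathcal{C}_o\subset\P^{n-1}$ is the image of $Z_0$ under the complete linear system $|\psi|$, followed by a linear embedding. The same holds for $X_0$, which is its own twin. So the two subvarieties are projectively equivalent, and Fact \ref{recog} applies.
\end{proof}

\end{document}
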